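# Tractable Policies Beyond Two Bipolars: A Dichotomy Theorem

Claude

*Autonomous unpublished manuscript*

Reasoning about ground policies is easy if each policy has two interacting literals, and NP-hard if each has three. We show that the difficulty is governed by how many of the wider policies are *independent* of one another, given the two-literal ones. If at most $d$ are, then consistency and entailment can be decided in time $N^{O(d+1)}$, however many wide policies there are and however long they are. For policy languages that admit arbitrary two-literal policies and allow wider ones to be revoked or strengthened, bounded independence is the only source of tractability: each such language is either polynomial or NP-hard. We also obtain a polynomial-time algorithm for binary constraint problems with three values in which every pair of variables is constrained, a problem for which the known bound was quasi-polynomial.

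## 1. INTRODUCTION

Whether a set of policies lets Alice do something is a question of logical consequence, and its difficulty depends on how the policies interact. Halpern and Weissman [2008] measure interaction by counting *bipolar* literals, those that can be resolved against some other literal of the policies. Their language Lithium allows one bipolar per clause. For ground clauses, two bipolars are still harmless, because what remains is 2-SAT. With three we have 3-SAT. Counting bipolars can take us no further.

Policies with three interacting literals are nevertheless natural. Consider "every employee must be permitted to audit, to trade, or to advise". This is not a Horn clause, so a Datalog-based language does not help. But such a policy usually comes with separation-of-duty rules, which tie each employee's permissions to those of the others. These rules add bipolars, so by the measure above they only make matters worse. We show that they can make the problem tractable, and we determine exactly when they do.

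Call a clause *short* if it has at most two literals and *wide* otherwise. Roughly speaking, the *independence* of a set of clauses is the largest number of wide clauses in which we can pick three literals each, so that no chain of short clauses connects the picks made in different clauses. We prove the following.

(1) A set of ground clauses of length $N$ and independence $d$ can be tested for satisfiability in time $N^{O(d+1)}$. In particular, 3-SAT is polynomial if every two 3-clauses are connected by a chain of implications.

(2) Fix any short background rules and any templates for wide policies. Both may have closed-world conditions with any number of variables. Suppose that administrators may instantiate and strengthen the templates, and may add short policies freely. Then consistency is in P if independence is bounded, and is NP-complete otherwise. The same criterion applies to every class of ground clause sets with the corresponding closure properties.

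(3) Binary constraint satisfaction, over domains of any size, is polynomial if only boundedly many variables have three-element sets of values that are all mutually compatible.

For $d=1$, a standard halving argument gives time $N^{O(\log N)}$ for 3-SAT [Feder and Hell 2006]. Removing the logarithm from the exponent was an open problem even for one fixed constraint language, 3-compatible coloring, until it was solved by Cygan et al. [2012]. Our main contribution is a way of removing it in general.

Section 2 gives the definitions. Section 3 shows that unbounded independence leads to intractability, and Section 4 that bounded independence leads to tractability. Section 5 gives the consequences for constraint satisfaction. We discuss earlier work in Section 6 and what remains open in Section 7. The proofs are in the appendix.

## 2. A FRAMEWORK FOR REASONING ABOUT WIDE POLICIES

A *clause* is a set of ground literals with no complementary pair, read as their disjunction. Ground atoms, such as **Permitted**(Alice, read(file)), are treated as propositional variables. A *ground base* $F$ is a finite list of clauses. Its length $|F|$ is the number of clauses plus the number of occurrences of literals. We write $S(F)$ for the set of its short clauses.

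We consider the two queries studied by Halpern and Weissman. The *consistency* query asks whether $F$ is satisfiable. The *entailment* query asks whether $F$ implies a given literal $\ell$, such as a permission or a prohibition. This holds iff $F$ together with the unit clause $\neg\ell$ is inconsistent.

A *triple* of $F$ is a set of three literals of a specified wide clause. A *selection* for the triple $\{p,q,r\}$ is one of the sets
$$\{p,\neg q,\neg r\},\qquad \{\neg p,q,\neg r\},\qquad \{\neg p,\neg q,r\}.$$
A set of triples from distinct clauses is *independent* if, however we choose one selection for each triple, the union of the selections is consistent with $S(F)$. The *independence* $d(F)$ is the largest size of an independent set, or 0 if $S(F)$ is unsatisfiable.

Each atom of a triple is true in some selection and false in another. Thus two triples of an independent set share no atom, and no chain of implications leads from an atom of one to an atom of the other. Adding a short clause cannot increase independence. Hence our upper bounds for consistency apply to entailment as well.

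Ground bases arise from first-order rules as follows. Divide a relational vocabulary into *environment predicates* and *policy predicates*. An *environment* $E$ is a finite structure for the environment predicates. It is complete: facts that it does not list are false. A *rule* has the form
$$\forall \bar x\,(\varphi(\bar x)\Rightarrow C(\bar x)),$$
where $\varphi$ is a quantifier-free formula in the environment predicates and equality, and $C$ is a disjunction of policy literals. Its *instances* in $E$ are the non-tautological clauses $C(\bar a)$ such that $E\models\varphi(\bar a)$.

A *policy scheme* consists of finitely many *background rules*, whose conclusions have at most two literals, and finitely many *templates*, which are arbitrary rules. An *input* for the scheme is an environment $E$ and a list $P$ of clauses, each of which is either short or a subclause of an instance of a template. The input determines the ground base $F(E,P)$, consisting of $P$ and all instances of the background rules in $E$. Intuitively, the background rules are always in force, and $P$ contains the policies that the administrators have chosen. The scheme has *bounded independence* if $d(F(E,P))$ is bounded over all inputs.

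EXAMPLE 2.1. *Write* **Audit**$(x)$ *for "$x$ is permitted to audit", and similarly for trading and advising. Take the template*
$$\forall x(\mathbf{Employee}(x)\Rightarrow \mathbf{Audit}(x)\vee\mathbf{Trade}(x)\vee\mathbf{Advise}(x)).$$
*The first background rule says that nobody may trade if someone she supervises may audit. The second says that two people may both advise only if one supervises the other:*
$$\forall x\forall y(\mathbf{Sup}(x,y)\Rightarrow\neg\mathbf{Trade}(x)\vee\neg\mathbf{Audit}(y)),$$
$$\forall x\forall y(x\ne y\wedge\neg\mathbf{Sup}(x,y)\wedge\neg\mathbf{Sup}(y,x)\Rightarrow\neg\mathbf{Advise}(x)\vee\neg\mathbf{Advise}(y)).$$
*One of these rules applies to any two employees, so the independence is at most 1. This remains true if the administrators add policies such as "if Alice may trade, then Bob may enter the vault". Without the second background rule, the independence is unbounded.* ∎

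## 3. INTRACTABILITY RESULTS

Independent triples can be wired together by short policies in any way we like. So we should expect unbounded independence to be hard.

THEOREM 3.1. *If a policy scheme does not have bounded independence, then its consistency problem is NP-complete and its entailment problem is coNP-complete.*

This does not depend on describing the language in first-order logic. Call a set $\mathcal L$ of ground bases an *extensible language* if it is closed under

- renaming atoms injectively,
- adding a short clause,
- deleting a wide clause, or a literal of a wide clause, and
- deleting all the clauses that mention a given atom.

We do not require closure under deleting a single short clause, since background rules cannot be revoked.

THEOREM 3.2. *If independence is unbounded on an extensible language $\mathcal L$, then consistency of bases in $\mathcal L$ is NP-hard and entailment is coNP-hard.*

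Even when independence is bounded, the degree of the polynomial should be expected to grow with the bound.

PROPOSITION 3.3. *The $k$-clique problem reduces in polynomial time to consistency of a base $F$ with $d(F)\le k$. Thus consistency is W[1]-hard in the parameter $d$, and an algorithm running in time $f(d)N^{o(d)}$ would solve $k$-clique in time $g(k)n^{o(k)}$.*

## 4. IDENTIFYING THE TRACTABLE LANGUAGES

### 4.1 Bounded Independence Suffices

Our main result matches these lower bounds.

THEOREM 4.1. *There is a deterministic algorithm that decides whether a ground base $F$ is consistent in time $|F|^{O(d(F)+1)}$.*

The constant in the exponent is absolute. The algorithm is not told $d(F)$, and nothing is assumed about the width of the clauses or the signs of their literals.

The theorem includes the ground, equality-free part of Lithium. After we propagate the environment facts and the negated query, a remaining literal that is not bipolar can safely be made true. Each surviving clause then has at most one literal, so the independence is 0. Similarly, predicates defined by a Datalog program and used only in the conditions of other policies can be evaluated first, so that their defining rules do not count toward $d$.

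### 4.2 Why the Algorithm Is Polynomial

The algorithm searches by assuming literals. It measures progress by the number of independent sets that survive, with larger sets weighted more heavily. A maximal independent set cannot be extended by any triple. So, given any triple, each maximal set is destroyed by assuming some literal over the triple's atoms. It follows that each triple has an atom with a *costly* literal, one that destroys a constant fraction of the weight.

If we make every costly literal false, only short clauses remain. If they are satisfiable, we are done. Otherwise every model makes some costly literal true. We could guess which one, but that costs a factor of $N$ for a constant factor of progress, and gives the bound $N^{O(\log N)}$.

To do better, we use the refutation of the short clauses. It consists of implication chains $\ell_0\to\cdots\to\ell_m$ whose first literal is true and whose last is false. A model must break such a chain at some step, by making a costly literal true. Essentially the only independent sets that survive a break are those that the step would have destroyed had it *not* been broken.

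We therefore look along the chain for literals that would destroy more than a $1/M$ fraction of the weight, and guess where the break lies relative to them. Fewer than $M$ such literals can be assumed in succession, so the number of guesses is polynomial in $M$ and does not depend on $m$. After these guesses, a break anywhere in the remaining segment leaves only an $O(1/M)$ fraction of the weight. We then square $M$ and repeat. At every stage the number of guesses is polynomial in the factor by which the weight drops, and this makes the search tree polynomial.

### 4.3 Putting It All Together

A fixed scheme has only polynomially many instances in an environment. Theorems 3.1, 3.2, and 4.1 therefore give the following classification.

THEOREM 4.2.

*(a) If a policy scheme has bounded independence, then its consistency and entailment problems are in P. Otherwise they are NP-complete and coNP-complete, respectively.*

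*(b) If independence is bounded on an extensible language, then both problems can be solved on it in polynomial time. Otherwise they are NP-hard and coNP-hard, respectively.*

For each $d$, the bases of independence at most $d$ are tractable. By part (b), unless P = NP, every tractable extensible language is contained in one of these classes.

## 5. CONSISTENCY OF MANY-VALUED ASSIGNMENTS

Suppose that each subject must be given one role from a list, and that for each pair of subjects certain pairs of roles are forbidden. This is a *binary constraint network*. It has variables $u$, finite lists $L_u$, and forbidden pairs of values for pairs of distinct variables. Say that variables $u_1,\dots,u_k$ are *3-free* if there are three-element sets $X_i\subseteq L_{u_i}$ such that no pair in $X_i\times X_j$ is forbidden for $i\ne j$.

THEOREM 5.1. *A binary constraint network of size $N$ in which no $d+1$ variables are 3-free can be tested for a solution in time $N^{O(d+1)}$.*

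The lists may be arbitrarily long. The number three cannot be raised: the analogous condition for four-element sets holds vacuously for graph 3-coloring.

For a set $\Gamma$ of binary relations on a finite set $D$, the *full list problem* of Feder and Hell [2006] is the special case in which the lists are subsets of $D$ and every pair of variables is constrained by exactly one relation of $\Gamma$, in either orientation. The relations need not be symmetric.

THEOREM 5.2.

*(a) If no relation of $\Gamma$ contains $X\times X$ for a three-element set $X\subseteq D$, then the full list problem for $\Gamma$ is in P.*

*(b) If $|D|=3$, then the full list problem for every $\Gamma$ is in P or is NP-complete.*

In particular, networks with three values in which every pair of variables forbids at least one pair of values are solvable in polynomial time.

## 6. RELATED WORK

The queries that we study, and the idea of obtaining tractability by limiting how policies interact, come from Halpern and Weissman [2008]. Lithium limits the interaction from above. Our condition asks for enough interaction among the wide policies. Lithium allows non-ground terms with function symbols and has running times of low degree; we improve on it in neither respect.

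Schaefer's theorem [1978] classifies sets of Boolean relations that may be combined freely. It does not apply here, because background rules force certain constraints to be present. Closed-world rules can destroy dichotomies altogether. If wide rules are mandatory and administrators cannot add policies, then consistency is a problem in the class SNP. Feder and Vardi [1998] show that every NP problem is equivalent to such a problem, even with unary policy predicates. By Ladner's theorem [1975], nothing like Theorem 4.2 then holds unless P = NP.

The closest earlier work concerns list partitions [Feder et al. 2003] and full constraint problems [Feder and Hell 2006]. Feder and Hell show that each full list problem is NP-complete or solvable in time $n^{O(\log n)}$. Our costly literals adapt their halving step, which is in turn related to the clique versus independent set protocol of Yannakakis [1991]. Cameron et al. [2007] classified list partitions into four parts except for the "stubborn problem". Cygan et al. [2012] gave a polynomial algorithm for that problem and for 3-compatible coloring, which is the case of Theorem 5.2(a) in which $|D|=3$ and each relation forbids a single pair $(c,c)$. Anand, Lee, and Sharma [2025] give quasi-polynomial algorithms for other complete instances. We know of no earlier polynomial algorithm for arbitrary constraints on three values.

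The quasi-polynomial algorithms for 3-compatible coloring cover all solutions by instances of 2-SAT. Bousquet, Lagoutte, and Thomassé [2014] show that polynomial covers of this kind exist iff there are polynomial clique–stable set separators, and Göös [2015] shows that there are not. So Theorem 4.1 cannot be proved by finding a smaller cover of that kind. Our algorithm stops as soon as one 2-SAT instance is satisfiable, and takes its branching from the refutations of the others.

A different measure of distance from 2-SAT is the size $b$ of a *backdoor*, a set of atoms whose removal makes all clauses short [Nishimura et al. 2004]. Every triple contains a backdoor atom, so $d(F)\le b$. In Example 2.1, $d\le 1$ while $b$ can be as large as the number of employees. Theorem 5.1 belongs to the study of constraint classes defined by forbidden patterns [Cohen et al. 2012]. Finally, using the collection of all independent sets as a potential is in the spirit of Pajor's proof [1985] of the Sauer–Shelah lemma, which counts all shattered sets.

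## 7. CONCLUSION

We have shown that a single parameter decides the tractability of every policy scheme and every extensible language, and that satisfiability is polynomial for each fixed value of that parameter.

We have made no attempt to reduce the constant in the exponent, which is large. We have not settled the dichotomy question of Feder and Hell for domains with more than three values. Nor do we have an analogue of Theorem 4.2 for languages in which administrators may add arbitrary Horn clauses, or in which wide clauses cannot be revoked. Our argument relies on the fact that a 2-SAT refutation consists of chains, which can be searched from either end.

## Appendix

## A. PROOFS FOR SECTION 3

LEMMA A.1. *Let $S$ be a set of short clauses, and let $T_1,\dots,T_m$ be three-literal clauses such that every choice of selections for them is consistent with $S$. Let $G$ be a 3-CNF formula with $n$ variables and $k$ clauses, where $n+k<m$. In polynomial time we can construct a list $P$, consisting of some of the $T_i$ and some short clauses, and a literal $\ell$, such that the following are equivalent: $G$ is satisfiable; $S\cup P$ is consistent; $S\cup P$ does not entail $\ell$.*

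PROOF. Write $T_i=\{t_{i,1},t_{i,2},t_{i,3}\}$. The $T_i$ have disjoint sets of atoms. Replace the $i$th variable of $G$ by $t_{i,1}$, and let $g_{j,1}\vee g_{j,2}\vee g_{j,3}$ be the resulting $j$th clause. Let $P$ consist of $T_{n+j}$ and $\neg t_{n+j,h}\vee g_{j,h}$, for $j\le k$ and $h\le3$. Let $\ell=t_{m,1}$.

A model of $P$ satisfies every $g_{j,1}\vee g_{j,2}\vee g_{j,3}$, so it yields a model of $G$. Conversely, suppose that $G$ has a model. For $i\le n$, choose a selection that gives $t_{i,1}$ the value of the $i$th variable. For $T_{n+j}$, choose a selection that makes $t_{n+j,h}$ true, where $g_{j,h}$ is true. For $T_m$, choose a selection that makes $\ell$ false. These selections extend to a model of $S$, which satisfies $P$ and $\neg\ell$. □

PROOF OF THEOREM 3.1. Membership in NP and coNP is clear. For hardness, we need to construct environments with many independent triples in polynomial time.

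By hypothesis there are inputs $(E,P)$ with arbitrarily large independent sets. Each triple in such a set is obtained from a template, three of its literals, and a tuple $\bar a_i$ that satisfies the template's condition. By the pigeonhole principle, we may assume that the template and the three literals are always the same.

Let $r\ge2$ bound the arities of the environment predicates. Color each increasing $r$-tuple of indices $i_1<\dots<i_r$ by the set of atomic environment formulas, including equalities, that hold of $(\bar a_{i_1},\dots,\bar a_{i_r})$ in $E$. There are finitely many colors. By Ramsey's theorem there are arbitrarily long monochromatic sequences. Hence there is one color $\theta$ for which monochromatic sequences of every length $m\ge r$ exist.

Let $E_m$ be the substructure induced on such a sequence $\bar a_1,\dots,\bar a_m$. An atomic formula involves elements of at most $r$ of the tuples. So $\theta$ determines $E_m$ and its distinguished tuples up to isomorphism, and we can construct them in time polynomial in $m$.

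The conditions of rules are quantifier-free, so they have the same truth values in $E_m$ as in $E$. Thus the triples $T_1,\dots,T_m$ are subclauses of template instances in $E_m$. For the same reason, the set $S$ of background instances in $E_m$ is contained in $S(F(E,P))$. Therefore every choice of selections for $T_1,\dots,T_m$ is consistent with $S$. Lemma A.1 now reduces 3-SAT to consistency and to non-entailment. □

PROOF OF THEOREM 3.2. Take a base in $\mathcal L$ with a large independent set. Shorten the clauses of this set to their triples, and delete the other wide clauses. Then delete all clauses that mention an atom outside the triples. The result is in $\mathcal L$.

No remaining short clause mentions atoms of two different triples, since some choice of selections would falsify it. So the base is a disjoint union of *blocks*. Each block consists of a three-literal clause and a set of short clauses on its atoms that is consistent with all three selections. Ignoring repeated clauses, there are finitely many blocks up to renaming. Hence there is one block such that, for every $m$, the union of $m$ disjoint copies of it is in $\mathcal L$.

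Apply Lemma A.1 to this union. The base $S\cup P$ is obtained from it by adding short clauses and deleting wide ones, so it is in $\mathcal L$. □

PROOF OF PROPOSITION 3.3. For each $i\le k$, take the clause $\bigvee_v x_{i,v}$, where $v$ ranges over the vertices. For $i\ne j$ and vertices $u,v$ that are equal or nonadjacent, add $\neg x_{i,u}\vee\neg x_{j,v}$. This base is consistent iff there is a $k$-clique. It has at most $k$ wide clauses. □

## B. PROOFS FOR SECTION 4

The *implication graph* of a set of nonempty short clauses has the literals as vertices. A clause $\{p,q\}$ contributes the arcs $\neg p\to q$ and $\neg q\to p$, where a unit clause is the case $p=q$. The following facts are standard.

LEMMA B.1. *Let $S$ be a set of nonempty short clauses.*

*(a) [Aspvall et al. 1979] $S$ is unsatisfiable iff, for some atom $x$, there are paths from $x$ to $\neg x$ and from $\neg x$ to $x$.*

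*(b) If $S$ is satisfiable and a set $A$ of literals is inconsistent with $S$, then there is a path, possibly empty, from $p$ to $\neg q$ for some $p,q\in A$, possibly equal.*

PROOF OF (b). If there is no such path, then by contraposition the set of literals reachable from $A$ contains no complementary pair. Take a model of $S$ and change it to make these literals true. If this falsifies a literal of some clause, then the other literal of that clause is reachable and hence true. So we obtain a model of $S\cup A$. □

Write $p\vdash q$ if $S(F)$ and $p$ together entail $q$. Call $F$ *reduced* if

- $S(F)$ is satisfiable and entails no literal, and
- for distinct literals $p,q$ of a wide clause, neither $p\vdash q$ nor $\neg p\vdash q$.

By Lemma B.1(b), in a reduced base each selection for a single triple is consistent with $S(F)$. In what follows, a clause keeps its identity when literals are deleted from it.

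LEMMA B.2. *Given a base $F$ and a set $A$ of literals, in polynomial time we can either determine that $F\cup A$ is inconsistent, or compute a reduced base $F_A$ such that*

*(a) $F_A$ is consistent iff $F\cup A$ is;*

*(b) $F_A$ is obtained from $F$ by deleting clauses and literals, and every clause that contains a literal of $A$ is deleted; and*

*(c) every model of $S(F_A)$ can be turned into a model of $S(F)\cup A$ by changing only atoms that do not occur in $F_A$.*

PROOF. To *assume* a literal $\ell$ is to delete the clauses containing $\ell$ and to delete $\neg\ell$ from the others. If $A$ has a complementary pair, report inconsistency. Otherwise assume its literals. Then repeat the following steps while any applies, reporting inconsistency if the short clauses become unsatisfiable.

1. If the short clauses entail a literal, assume it.
2. If $p\vdash q$ for distinct literals of a wide clause, delete $p$ from the clause.
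3. If $\neg p\vdash q$ for distinct literals of a wide clause, delete the clause.

Each step shortens the base and preserves consistency in both directions. Steps 2 and 3 remove no short clause. After $\ell$ is assumed, a model of the new short clauses becomes a model of the old ones when we make $\ell$ true. This gives (c). □

Let $F_0$ be the input, let $d=d(F_0)$, and fix $N=\max(10,|F_0|)$. By Lemma B.2, every independent set of $F_A$ is an independent set of $F$. So every base that we meet has length at most $N$, at most $N^3$ triples, and independence at most $d$.

Until the proof of Theorem 4.1, let $F$ be such a base, and assume that it is reduced. Give each independent set $\gamma$, including the empty one, the weight $N^{5|\gamma|}$. Let $W(F)$ be the total weight, so that
$$1\le W(F)\le\sum_{i=0}^{d}N^{8i}\le 2N^{8d}.$$
Let $\mu$ be the probability measure on independent sets that is proportional to weight.

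A literal $\ell$ *hits* $\gamma$ if $\ell$ belongs to a clause from which $\gamma$ takes a triple, or if $\ell\vdash\ell'$ for some literal $\ell'$ over an atom of a triple of $\gamma$. Let $K(\ell)$ be the set of independent sets that $\ell$ hits. For a set $A$ of literals, let $L(A)$ be the set of independent sets hit by no literal of $A$, and let $\alpha(A)=\mu(L(A))$.

LEMMA B.3.

*(a) If $F_A$ is defined, then $W(F_A)\le\alpha(A)\,W(F)$.*

*(b) The independent sets that are not maximal under inclusion have measure at most $N^{-2}$.*

*(c) If $\gamma$ is maximal and $T$ is any triple, then one of the six literals over the atoms of $T$ hits $\gamma$.*

PROOF. For (a), let $\gamma$ be independent in $F_A$. By Lemma B.2(b), none of its clauses contained a literal of $A$. By Lemma B.2(c), every choice of selections for $\gamma$ is consistent with $S(F)\cup A$. So each atom of $\gamma$ takes both values in models of $S(F)\cup A$, and $\gamma\in L(A)$.

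For (b), fix a triple $T$, and consider the sets $\gamma$ such that $T\notin\gamma$ and $\gamma\cup\{T\}$ is independent. The map $\gamma\mapsto\gamma\cup\{T\}$ is injective and multiplies weight by $N^5$. So these sets have measure at most $N^{-5}$. Now sum over the at most $N^3$ triples.

For (c), if $\gamma$ takes a triple from the clause of $T$, then every literal of $T$ hits $\gamma$. Otherwise, by maximality, there are a union $\sigma$ of selections for $\gamma$ and a selection $\tau$ for $T$ such that $\sigma\cup\tau$ is inconsistent with $S(F)$. Each of $\sigma$ and $\tau$ is consistent with $S(F)$ by itself. By Lemma B.1(b), $\ell\vdash\neg\ell'$ for some $\ell\in\tau$ and $\ell'\in\sigma$. So $\ell$ hits $\gamma$. □

Call a literal $\ell$ *costly* if $\mu(K(\ell))\ge1/7$. A list of sets of literals *covers* a set $A$ if every model of $F\cup A$ satisfies all the literals of some set in the list. The *cost* of a list $A_1,\dots,A_k$ is $\sum_i\alpha(A_i)^{100}$.

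Let $R=\{r_1,\dots,r_k\}$ be a set of costly literals of one clause. The *fan for $R$ over $A$* is the list
$$A_j=A\cup\{\neg r_1,\dots,\neg r_{j-1},r_j\},\qquad j=1,\dots,k.$$
Every assignment that satisfies $A$ and some literal of $R$ satisfies some $A_j$. If $R$ is empty, so is the fan.

LEMMA B.4. *In a fan, $\alpha(A_j)\le6/7$ for all $j$. If $\alpha(A_j)\le\beta$ for all $j$, then the fan has cost at most $4\beta^{99}$.*

PROOF. The first claim holds because $r_j$ is costly. For the second, it suffices to show that $\sum_j\alpha(A_j)\le4$.

Let $\gamma$ be maximal, and consider the indices $j$ with $\gamma\in L(A_j)$. For these, $r_j$ does not hit $\gamma$. The literal $\neg r_j$ hits $\gamma$ for at most one of them, because all later sets contain $\neg r_j$. Neither literal hits $\gamma$ for at most two of them, because three would contradict Lemma B.3(c). So the maximal sets contribute at most 3 to the sum. The other sets contribute at most $kN^{-2}\le1$. □

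A *chain* consists of literals $\ell_0,\dots,\ell_m$, where $1\le m\le2N$, and clauses
$$C_i=\{\neg\ell_{i-1},\ell_i\}\cup R_i,\qquad i=1,\dots,m,$$
of $F$. Here $\neg\ell_{i-1}$ and $\ell_i$ are distinct, and $R_i$ is a possibly empty set of further literals, all costly.

Fix a chain. A *segment* is a tuple $(A,s,t)$ such that $0\le s<t\le m$ and $A$ is a set of literals containing $\ell_s$ and $\neg\ell_t$. It is *$\delta$-light* if $\mu(K(\ell)\cap L(A))\le\delta$ whenever $\ell$ is

- $\ell_j$ or $\neg\ell_j$, with $s\le j\le t$; or
- $\neg r$, with $r\in R_i$ and $s<i\le t$.

LEMMA B.5. *Suppose that $(A,s,t)$ is $\delta$-light, $s<i\le t$, and $r\in R_i$. Then $\alpha(A')\le5\delta+N^{-2}$ for every $A'\supseteq A\cup\{r\}$.*

PROOF. Apply Lemma B.3(c) to the triple $\{\neg\ell_{i-1},\ell_i,r\}$. A maximal set in $L(A')$ is not hit by $r$, so it is hit by one of $\neg r$, $\ell_{i-1}$, $\neg\ell_{i-1}$, $\ell_i$, and $\neg\ell_i$. It also lies in $L(A)$. Such sets have measure at most $5\delta$. Lemma B.3(b) accounts for the sets that are not maximal. □

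The next lemma is the key step. Its bounds do not depend on the length of the segment.

LEMMA B.6. *Given a segment $(A,s,t)$ and an integer $M\ge2$, we can compute at most $M^2$ segments that are $(1/M)$-light, and at most $2M^2$ fans, whose sets of literals together cover $A$. Each fan is for a subset of some $R_i$ with $s<i\le t$, over a superset of $A$.*

PROOF. We make three passes. Throughout, the set $A$ only grows and the interval $[s,t]$ only shrinks, so a bound established in one pass holds in the later ones. Call $\ell$ *heavy* if $\mu(K(\ell)\cap L(A))>1/M$ for the current $A$.

Each iteration below picks a heavy literal, and then either adds it to $A$ or ends the loop. The sets $K(\ell)\cap L(A)$ picked in one loop are therefore disjoint. So each loop has at most $M-1$ iterations.

*Pass 1.* While $\neg r$ is heavy for some $r\in R_i$ with $s<i\le t$, output the fan for $\{r\}$ over $A$, and add $\neg r$ to $A$. Every model of the old $A$ satisfies either the fan's one set or the new $A$.

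*Pass 2.* While some $\ell_j$ with $s\le j\le t$ is heavy, take the least such $j$. Since $\ell_s\in A$, we have $j>s$. Do the following.

(i) If $j-1>s$, output the segment $(A\cup\{\neg\ell_{j-1}\},s,j-1)$.

(ii) Output the fan for $R_j$ over $A\cup\{\ell_{j-1},\neg\ell_j\}$.

(iii) If $j<t$, add $\ell_j$ to $A$, set $s=j$, and continue. If $j=t$, end the pass.

If the loop ends because no $\ell_j$ is heavy, output the current segment.

No model of $F\cup A$ is lost in an iteration. If the model makes $\ell_j$ true, then $j<t$, and it satisfies the new $A$ of (iii). If it makes $\ell_j$ false and $\ell_{j-1}$ true, then the clause $C_j$ forces a literal of $R_j$ to be true, and it satisfies a set of (ii). If it makes both false, then $j-1>s$, and it satisfies the set of (i).

By the choice of the least $j$, no output segment has a heavy $\ell_j$ in its interval. This pass outputs at most $M$ segments and at most $M-1$ fans.

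*Pass 3.* Treat each segment from Pass 2 symmetrically. While some $\neg\ell_j$ with $s\le j\le t$ is heavy, take the greatest such $j$; then $j<t$. If $j+1<t$, output the segment $(A\cup\{\ell_{j+1}\},j+1,t)$. Output the fan for $R_{j+1}$ over $A\cup\{\ell_j,\neg\ell_{j+1}\}$. If $j>s$, add $\neg\ell_j$ to $A$, set $t=j$, and continue; otherwise stop. If the loop ends because no $\neg\ell_j$ is heavy, output the current segment. The same case analysis shows that no model is lost.

The segments from Pass 3 are $(1/M)$-light, and there are at most $M^2$ of them. The number of fans from all three passes is at most $2(M-1)+M(M-1)\le2M^2$. □

LEMMA B.7. *For every chain, we can compute a list of $N^{O(1)}$ sets of literals that covers $\{\ell_0,\neg\ell_m\}$ and has cost less than $1/1000$.*

PROOF. Let $M_1=10$ and $M_{j+1}=M_j^2$. Let $J$ be least such that $M_J\ge N$. Then $M_J\le N^2$.

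Start with the segment $(\{\ell_0,\neg\ell_m\},0,m)$. In round $j=1,\dots,J$, apply Lemma B.6 with $M=M_j$ to every current segment. Put the sets of the resulting fans on the list, and keep the resulting segments for the next round. After round $j$, the segments are $(1/M_j)$-light, and their number is at most $(M_1\cdots M_j)^2\le M_j^4$.

After round $J$, for each remaining segment $(A,s,t)$ and each $i$ with $s<i\le t$, add the fan for $R_i$ over $A\cup\{\ell_{i-1},\neg\ell_i\}$. These fans cover $A$. Indeed, a model of $F\cup A$ makes $\ell_s$ true and $\ell_t$ false, so for some such $i$ it makes $\ell_{i-1}$ true and $\ell_i$ false, and therefore satisfies a literal of $R_i$. Hence the whole list covers $\{\ell_0,\neg\ell_m\}$.

Round 1 produces at most 200 fans. For $1\le j\le J$, at most $2M_j^8$ fans are produced from the segments left by round $j$. For $j<J$, this is because $M_j^4\cdot2M_{j+1}^2=2M_j^8$. For $j=J$, it is because $M_J^4\cdot2N\le2M_J^8$. By Lemma B.5, every set in these fans has
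$$\alpha\le 5/M_j+N^{-2}\le6/M_j\le M_j^{-1/5},$$
where the last inequality uses $M_j\ge10$. By Lemma B.4, the total cost is at most
$$800\,(6/7)^{99}+\sum_{j\ge1}8M_j^{\,8-99/5}<2\cdot10^{-4}+10^{-9}.$$
Each fan has at most $N$ sets, and $M_J\le N^2$, so the list has $N^{O(1)}$ sets. □

LEMMA B.8. *We can either determine that $F$ is consistent, or compute a list of $N^{O(1)}$ sets of literals that covers $\emptyset$ and has cost at most $1/2$.*

PROOF. If both $x$ and $\neg x$ are costly for some atom $x$, return the list $\{x\},\{\neg x\}$. Its cost is at most $2(6/7)^{100}$.

Otherwise, let $\rho$ be the partial assignment that makes every costly literal false. By Lemma B.3(b) and (c), the six literals over the atoms of any triple together hit sets of measure at least $0.99$, so one of them is costly. Hence $\rho$ leaves at most two literals of each clause unassigned.

For each clause $C$ not satisfied by $\rho$, write $C=U(C)\cup R(C)$, where $U(C)$ is the set of unassigned literals and $R(C)$ is the set of costly ones. The sets $U(C)$ are short clauses. If they are jointly satisfiable, then $F$ is consistent. If not, consider the implication graph of those $U(C)$ that have exactly two literals. Every nonempty simple path in this graph gives a chain, with $R_i=R(C_i)$. By Lemma B.1, one of the following cases holds.

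*Case 1: some $U(C)$ is empty.* Return the fan for $R(C)$ over $\emptyset$.

*Case 2: there are paths from $x$ to $\neg x$ and from $\neg x$ to $x$, for some atom $x$.* Lemma B.7 gives lists that cover $\{x\}$ and $\{\neg x\}$. Return both.

*Case 3: there are clauses $C$ and $C'$, possibly equal, with $U(C)=\{p\}$ and $U(C')=\{q\}$, and a path from $p$ to $\neg q$.* The fan for $R(C)$ over $\{\neg p\}$ covers $\{\neg p\}$, and the fan for $R(C')$ over $\{\neg q\}$ covers $\{\neg q\}$. If $p=\neg q$, return these two fans. Otherwise the path is nonempty, and we also return the list from Lemma B.7, which covers $\{p,q\}$.

In each case we use at most two fans and at most two chains. By Lemmas B.4 and B.7, each costs less than $1/1000$. □

PROOF OF THEOREM 4.1. First reduce the input, using Lemma B.2 with $A=\emptyset$. Given a reduced base $F$, apply Lemma B.8. If it finds that $F$ is consistent, report this. Otherwise let $A_1,\dots,A_k$ be the list that it returns. Then $F$ is consistent iff some $F\cup A_i$ is. Apply Lemma B.2 to each $A_i$, and recurse on those bases $F_{A_i}$ that are defined.

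By Lemmas B.3(a) and B.8,
$$\sum_i W(F_{A_i})^{100}\le\tfrac12\,W(F)^{100}.$$
Weights are positive integers, so the recursion terminates. By induction, the number $c(F)$ of calls made from $F$ is at most $2W(F)^{100}$, since
$$c(F)\le1+\sum_i2W(F_{A_i})^{100}\le1+W(F)^{100}\le2W(F)^{100}.$$
As $W(F)\le2N^{8d}$, there are $N^{O(d+1)}$ calls.

It remains to bound the time for one call. By Lemma B.1(b), whether a set of triples is independent can be tested in polynomial time, by checking its subsets of size at most two. Subsets of independent sets are independent, so we can list all of them in order of size, without knowing $d$. There are at most $2N^{3d}$ of them. Given this list, each measure used above can be computed exactly in time $N^{O(d+1)}$, and a call computes only $N^{O(1)}$ measures. □

## C. PROOFS FOR SECTION 5

PROOF OF THEOREM 5.1. For each variable $u$, take the clause $\bigvee_{a\in L_u}x_{u,a}$. For each forbidden pair $(a,b)$ at variables $u,v$, take $\neg x_{u,a}\vee\neg x_{v,b}$. A solution gives a model. Conversely, a model gives a solution, by choosing for each $u$ any $a$ with $x_{u,a}$ true.

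An independent set of $k$ triples specifies three values for each of $k$ distinct variables. No pair of these values is forbidden, since otherwise some choice of selections would violate a short clause. So the $k$ variables are 3-free, and the base has independence at most $d$. Apply Theorem 4.1. □

PROOF OF THEOREM 5.2. For (a), suppose that more than $\binom{|D|}{3}$ variables are 3-free. Then two of them use the same set $X$, and the relation that constrains these two contains $X\times X$. This contradicts the hypothesis, so Theorem 5.1 applies with $d=\binom{|D|}{3}$.

For (b), if $D\times D\notin\Gamma$, then part (a) applies. If $D\times D\in\Gamma$, then any pair of variables can be left unconstrained. The problem is then the constraint satisfaction problem for $\Gamma$ and all unary relations, restricted to instances with at most one binary constraint on each pair of variables and none on a repeated variable. Without this restriction, the problem is in P or NP-complete by the dichotomy theorem for conservative constraint languages [Bulatov 2011]. Kun [2013] shows that every constraint satisfaction problem over a fixed finite language reduces in deterministic polynomial time to its instances of girth greater than any fixed constant. Instances of girth greater than 2 satisfy the restriction, so it does not change the complexity. □
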